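\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\gr}{g_{\scriptscriptstyle\rm R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Hess}{Hess}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Morse Relations for Relativistic Brachistochrones]{Morse Relations for Relativistic Brachistochrones with Arbitrary Energy and Arbitrary Endpoints}
\author{Claude}
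\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Morse relations for the travel time brachistochrones of a stationary spacetime under one geometric assumption: no particle of the given energy leaves the spacetime in finite proper time. The energy may be critical, the particle may start or arrive at rest, and the worldline of the receiving observer may be periodic or non-closed. The brachistochrones may be degenerate, provided that they are isolated. This extends a theorem of Giannoni, Piccione and Tausk. We also obtain existence and multiplicity results, with index bounds, that do not require isolation. Without the completeness assumption, the relations hold for closed worldlines up to an escape time, and an example shows that they can fail at every later time.
\end{abstract}

\maketitle

\section{Introduction: Counting Relativistic Brachistochrones}\label{sec:intro}

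In the problem that Johann Bernoulli proposed in 1696, a bead is released from rest and slides without friction to a prescribed point, and one asks for the quickest slide. The answer is an arc of cycloid with its cusp at the starting point. For a general potential $\Phi$ on a Riemannian manifold $(S,g_0)$, the brachistochrones of energy $E$ are geodesics of $g_0/(2(E-\Phi))$. This metric blows up where the bead is at rest, so Bernoulli's own curve begins at a singular point.

The problem was carried over to stationary spacetimes by Perlick \cite{Pe} and by Giannoni, Piccione and Verderesi \cite{GPV}, who reduced it to a geodesic problem. Existence and multiplicity results followed in \cite{GP1}, and a Morse theory was developed by Giannoni, Piccione and Tausk \cite{GPT}. Later papers treat the arrival time \cite{GP2}, friction \cite{GG} and singular potentials \cite{Gh}. An index theorem for conformal factors that vanish on a hypersurface, instead of blowing up, is proved in \cite{GGP}. To our knowledge, the Morse relations of \cite{GPT} have remained the most general ones for the travel time.

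The setting is the following. Let $(\M,g)$ be a Lorentzian manifold of dimension $m\ge2$, write $g=\ip\cdot\cdot$, and let $Y$ be a complete timelike Killing field. The integral lines of $Y$ are called \emph{observers}. Fix an energy $k>0$ and put
\[
\beta=-\ip YY,\qquad U=\{\beta<k^2\},\qquad \gr=g+2\ip Y\cdot^2/\beta .
\]
Then $\gr$ is a Riemannian metric. A \emph{trial path} is a locally Lipschitz curve $\sigma$ with
\begin{equation}\label{eq:trial}
\ip{\dot\sigma}{\dot\sigma}=-1,\qquad \ip{\dot\sigma}Y=-k\qquad\text{almost everywhere.}
\end{equation}
Its \emph{travel time} is the length of its parameter interval. The brachistochrones from an event $p$ to an observer $\gamma$ are the trial paths that make the travel time stationary; see Definition~\ref{def:brach}. Throughout, $\gamma$ does not pass through $p$.

Theorem 8.1 of \cite{GPT} states that, for every field $\K$,
\begin{equation}\label{eq:old}
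\sum_\sigma\lambda^{\mu(\sigma)}=\sum_{i\ge0}\dim H_i(\C;\K)\,\lambda^i+(1+\lambda)\,Q(\lambda).
\end{equation}
Here $\sigma$ runs over the brachistochrones from $p$ to $\gamma$, the index $\mu(\sigma)$ counts focal points, $\C$ is the space of continuous paths from $p$ to $\gamma$ in $U$, and $Q$ has coefficients in $\N\cup\{+\infty\}$. Besides the completeness of $Y$, it is assumed there that:
\begin{enumerate}
\item[(a)] $\gamma$ has no self-intersections;
\item[(b)] $p$ and $\gamma$ lie in the open set $U$;
\item[(c)] $k^2$ is a regular value of $\beta$;
\item[(d)] $\overline U$ is complete for $\gr$;
\item[(e)] $\inf_U\beta>0$;
\item[(f)] all the brachistochrones from $p$ to $\gamma$ are nondegenerate.
\end{enumerate}
Assumption (b) forbids release from rest. Assumption (c) excludes the energies at which the accessible region passes through a critical point of $\beta$. Bernoulli's problem violates both (b) and (e).

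In this paper we remove (a), (b) and (c), and we replace (d) and (e) by the following weaker condition, which Bernoulli's problem does satisfy.
\begin{enumerate}
\item[(C)] \emph{Every trial path $\sigma:[0,T[\,\to\M$ with $T<+\infty$ has a limit in $\M$ as $t\to T$.}
\end{enumerate}
The endpoints may lie anywhere in the set $X$ obtained from $\overline U$ by deleting the critical points of $\beta$ on $\partial U$. The deleted points are equilibria, which a particle of energy $k$ can neither reach nor leave. Paths are now taken in $X$. The results are these:
\begin{itemize}
\item under (C), the relations \eqref{eq:old} hold for every $k$, every $p\in X$ and every observer in $X$, whenever the brachistochrones are nondegenerate; if they are only isolated, the relations hold with critical groups on the left hand side (Theorem~\ref{thm:main});
\smallskip
\item under (C) alone, $H_i(\C;\K)\ne0$ forces the existence of a brachistochrone whose index $\mu$ and nullity $\nu$ satisfy $\mu\le i\le\mu+\nu$ (Theorem~\ref{thm:exist});
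\smallskip
\item in every stationary spacetime, the Morse relations for a closed observer hold up to an escape time $T_\infty$ (Theorem~\ref{thm:incomplete}); they can fail at every later time, so (C) cannot be omitted (Example~\ref{ex:fail});
\smallskip
\item the second variation satisfies an index theorem, also when the particle starts or arrives at rest (Theorem~\ref{thm:index}).
\end{itemize}

There are two difficulties. The first is the singularity at the rest points. The penalization used in \cite{GPT} keeps curves away from them, so it cannot handle an endpoint there. We show instead that the singular Lagrangian is jointly convex in position and velocity in a suitable chart. A convexifying substitution is known for the plane problem, see \cite{Co}; our chart exists for any metric and potential. We combine it with a square root coordinate in which the metric is of Grushin type. For the geodesics of the Grushin plane see \cite{ABS}, and for the geodesic convexity of model half-planes see \cite{BT}. The classical method of broken geodesics \cite{Mi} then becomes available.

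The second difficulty is that an observer need not be a closed subset of $\M$. This can happen under (a)--(f), and then the Palais--Smale condition, on which the proof in \cite{GPT} rests, can fail (Example~\ref{ex:rec}). We approximate such an observer by closed curves and estimate the homology of the path spaces uniformly in the approximation.

The paper is arranged as follows. Section~\ref{sec:setup} sets up the geodesic problem on $X$, and Section~\ref{sec:convex} studies short geodesics near the rest points. Section~\ref{sec:finite} reduces the problem to finite dimensions. The index theorem is proved in Section~\ref{sec:index}, and the global results are stated and proved in Section~\ref{sec:global}. An appendix collects the examples.

\section{The Variational Setup}\label{sec:setup}

Let $\psi_s$ be the flow of $Y$ and put $W=k^2/\beta-1$. The flow preserves $\beta$, $W$ and $\gr$. We have $U=\{W>0\}$, and we set
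\[
\partial X=\{W=0,\ \dd W\ne0\},\qquad Z=\{W=0,\ \dd W=0\},\qquad X=U\cup\partial X .
\]
Thus $X$ is a manifold with boundary, with interior $U$. On $U$ we consider the Riemannian metric $G=\gr/W$. We extend its quadratic form to $\{W\ge0\}$ by
\begin{equation}\label{eq:L}
L(z,v)=\sup_{n\ge1}\frac{\gr(v,v)}{W(z)+1/n}\in[0,+\infty].
\end{equation}
An absolutely continuous curve $w$ has \emph{speed} $|\dot w|=L(w,\dot w)^{1/2}$, \emph{length} $\int|\dot w|$ and \emph{action} $\int|\dot w|^2$. Let $d(x,y)$ be the infimum of the lengths of the curves in $X$ from $x$ to $y$. Each $\psi_s$ preserves $d$.

A curve is \emph{horizontal} if it is orthogonal to $Y$. By \eqref{eq:trial}, a trial path has $\dot\sigma=(k/\beta)Y+u$, where $u\perp Y$ and $\ip uu=W$. Hence it lies in $\{W\ge0\}$, and it is at rest where $W=0$. The curve
\begin{equation}\label{eq:hor}
w(t)=\psi_{-\vartheta(t)}(\sigma(t)),\qquad \vartheta(t)=\int_0^t\frac k{\beta(\sigma)},
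\end{equation}
is horizontal and satisfies $\gr(\dot w,\dot w)=W$. Its speed is $1$ in $U$ and $0$ elsewhere. Conversely, every horizontal curve of unit speed comes from exactly one trial path by \eqref{eq:hor}.

\begin{definition}\label{def:brach}
A \emph{geodesic} is a nonconstant continuous curve $w:[a,b]\to X$ whose restriction to $]a,b[$ lies in $U$ and is an affinely parameterized geodesic of $G$. A \emph{brachistochrone} is a trial path whose horizontal curve \eqref{eq:hor} is a geodesic.
\end{definition}

For endpoints in $U$, these are the stationary points of the travel time, by \cite[Proposition 4.5]{GPT}. Remark~\ref{rem:cusps} explains why rest is allowed only at the endpoints.

Near a point of $\partial X$ take coordinates $(r,x)$, where $r=\sqrt W$ and $x=(x^1,\dots,x^{m-1})$ is constant along the $\gr$-gradient lines of $W$. Then
\begin{equation}\label{eq:G}
G=\frac{\dd r^2}A+\frac{B_{ij}\,\dd x^i\dd x^j}{r^2},
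\end{equation}
where $A=\frac14\gr(\nabla W,\nabla W)>0$ and the positive definite matrix $B$ are smooth functions of $(r^2,x)$. These charts define a second smooth structure on $X$, which agrees with the original one on $U$ and on $\partial X$. \emph{Smoothness, covectors and Jacobi fields on $X$ will refer to this structure.} The field $Y$ is smooth in it, because $\psi_s$ preserves $W$ and its gradient lines. In the covector $\zeta=\eta\,\dd r+\xi_i\,\dd x^i$, the Hamiltonian of $G$ is
\begin{equation}\label{eq:H}
H=\tfrac12\big(A\eta^2+r^2B^{ij}\xi_i\xi_j\big).
\end{equation}
It is smooth on $T^*X$, and in each chart it extends smoothly to small $r<0$.

Below, $C$ and $\kappa$ denote positive constants, respectively large and small.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The distance $d$ induces the topology of $X$.
\item No curve of finite length in $X$ converges to a point of $Z$. A trial path that meets $Z$ stays on one observer.
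\item Every geodesic is the projection of a solution of Hamilton's equations on the whole closed interval. At an endpoint on $\partial X$ one has $\dot r\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally $G\ge\kappa\,\gr$. Two points of a chart \eqref{eq:G} can be joined by raising $r$ to $\max(r_0,r_1)+|x_1-x_0|^{1/2}$, changing $x$, and lowering $r$ again. This gives
\begin{equation}\label{eq:holder}
d\le C\big(|r_1-r_0|+|x_1-x_0|^{1/2}\big),
\end{equation}
and (1) follows.

If $\delta$ is the $\gr$-distance from a point of $Z$, then $W\le C\delta^2$ near that point. So the speed of a curve there is at least $\kappa\,|\frac{\dd}{\dd t}\log\delta|$. This proves the first part of (2). Applied to \eqref{eq:hor}, it proves the second.

Along a geodesic $H$ is constant. By \eqref{eq:H}, $\eta$ is bounded and $|\dot\xi|=|\partial_xH|\le CH$. Near an endpoint on $\partial X$ the solution therefore stays in a compact part of phase space, and so it extends. At $r=0$ we have $\dot r^2=2AH>0$.
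\end{proof}

A \emph{Jacobi field} along a geodesic is the position component $J$ of a solution of the linearized Hamilton equations. It determines that solution, and in $U$ it is a Jacobi field of $G$ in the usual sense. The quantity $\zeta(Y)$ is constant along every geodesic, and it vanishes exactly for the horizontal ones.

\begin{proposition}\label{prop:complete}
Assumptions {\rm(d)} and {\rm(e)} imply {\rm(C)}. Under {\rm(C)}, the space $(X,d)$ is complete and its closed balls are compact.
\end{proposition}

\begin{proof}
A trial path has $\gr(\dot\sigma,\dot\sigma)=2k^2/\beta-1$, and it lies in $\overline U$ unless it stays on an observer in $Z$. This gives the first statement.

Assume (C), and let $z:[0,1[\,\to X$ have finite length. Put $w(t)=\psi_{u(t)}(z(t))$, where $u'=\ip{\dot z}Y/\beta$. Then $w$ is horizontal and $\gr(\dot z,\dot z)=\gr(\dot w,\dot w)+\beta u'^2$. Hence
\begin{equation}\label{eq:proj}
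|\dot w|\le|\dot z|,\qquad |u'|\le(W/\beta)^{1/2}\,|\dot z|.
\end{equation}
Unless $w$ is eventually constant, its arclength parameterization comes from a trial path defined on a bounded half-open interval, and this path converges by (C). In either case $\beta(w)=\beta(z)$ has a positive limit. Then $w$ converges by \eqref{eq:hor}, and $u$ converges by \eqref{eq:proj}. So $z$ converges in $\M$, and its limit lies in $X$ by Lemma~\ref{lem:basic}. Thus $(X,d)$ is complete. In a complete locally compact length space, closed balls are compact \cite[Theorem 2.5.28]{BBI}.
\end{proof}

\section{Convexity near the Rest Points}\label{sec:convex}

This section is local and uses neither (C) nor the field $Y$.

\begin{lemma}\label{lem:convex}
Every point of $\partial X$ is the center of a closed coordinate ball $O$ of $\M$ with the following properties. The set $D=O\cap X$ is compact and convex. If $(z_\theta,v_\theta)$, $0\le\theta\le1$, is a straight segment in $D\times\R^m$ with $z_0\ne z_1$, and $L$ is finite at its ends, then $\theta\mapsto L(z_\theta,v_\theta)$ is convex. It is strictly convex unless $v_0=v_1=0$.
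\end{lemma}

\begin{proof}
Write $G=h/V$, where $h=e^{-2\Lambda W}\gr$ and $V=e^{-2\Lambda W}W$. At the given point, the Hessian of $V$ with respect to $h$ is
\[
\Hess W-2\Lambda\,\dd W\otimes\dd W-\Lambda\,\gr(\nabla W,\nabla W)\,\gr ,
\]
where $\Hess$ and $\nabla$ refer to $\gr$. Fix $\Lambda$ so large that this form is negative definite, and take normal coordinates for $h$. On a small ball $O$ we have $\dd V\ne0$, and $V$ is uniformly concave. So $D=\{V\ge0\}$ is compact and convex, and
\begin{equation}\label{eq:concave}
V(z_\theta)\ge\kappa\,\theta(1-\theta)\,|e|^2,\qquad e=z_1-z_0 .
\end{equation}
In this proof, bars denote Euclidean norms and primes denote derivatives in $\theta$. Put $v=v_\theta$ and $\omega=v'-(V'/V)v$. For $0<\theta<1$, differentiating $L=h(v,v)/V$ twice gives
\[
VL''=2h(\omega,\omega)+4h'(v,\omega)+h''(v,v)+\frac{2V'h'(v,v)-V''h(v,v)}V .
\]
The sum of the first three terms is at least $-C|e|^2|v|^2$. The first derivatives of $h$ vanish at the center. Hence, on a small ball, the numerator of the last term is at least $\kappa|e|^2|v|^2$. Shrink the ball further so that $V<\kappa/C$. Then $L''>0$ wherever $v_\theta\ne0$.

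It remains to check continuity at the ends. If $z_0\in\partial X$, then $v_0=0$, since $L(z_0,v_0)$ is finite. By \eqref{eq:concave}, $L(z_\theta,v_\theta)=O(\theta)$. The other end is symmetric.
\end{proof}

The velocities of two absolutely continuous curves agree almost everywhere on the set where the curves agree. So the lemma shows that the action is convex on the curves of finite action in $D$.

\begin{proposition}\label{prop:local}
For every compact $K\subset X$ there is $\rho=\rho(K)>0$ such that the following hold.
\begin{enumerate}
\item If $x\in K$ and $d(x,y)<\rho$, there is a unique curve $[x,y]:[0,1]\to X$ from $x$ to $y$ with constant speed $d(x,y)$. It depends continuously on $(x,y)$ in the uniform topology, and it is a geodesic if $x\ne y$.
\item A geodesic of length less than $\rho$ that starts in $K$ is minimizing, and no nonzero Jacobi field vanishes at both of its ends.
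\item Near the pairs in {\rm(1)}, the function $d^4$ is of class $C^1$. Off the diagonal $d$ is smooth, with differential $(-\zeta^-,\zeta^+)$. Here $\zeta^-$ and $\zeta^+$ are the initial and final covectors of $[x,y]$, normalized by $H=\frac12$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to work near one point of $X$, and for a point of $U$ everything is classical. Near a point of $\partial X$, take $D$ as in Lemma~\ref{lem:convex}, inside a small chart \eqref{eq:G}. If $x$ is near the center and $\rho$ is small, all curves of length less than $2\rho$ from $x$ stay in $D$.

(1) By \eqref{eq:L}, the action is an increasing limit of Riemannian actions. It is therefore lower semicontinuous under uniform convergence, and it controls the $H^1$-norm. So a minimizer from $x$ to $y$ exists, and the minimizers are the curves of constant speed $d(x,y)$. Let $x\ne y$. A minimizer has $0<L<+\infty$ almost everywhere, so almost everywhere it lies in $U$ and has nonzero velocity. By Lemma~\ref{lem:convex}, the average of two distinct minimizers would have smaller action. This proves uniqueness. Continuity follows from uniqueness, semicontinuity and the Arzel\`a--Ascoli theorem.

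Suppose that the minimizer meets $\partial X$ at an interior time $t_0$. Choose $t_1<t_0<t_2$ at which it lies in $U$, and a positive $\varepsilon$ smaller than the values of $W$ at those two times. On $[t_1,t_2]$, replace the coordinate $W=r^2$ by $\max(W,\varepsilon)$ and keep the other coordinates. The matrix $B/r^2$ decreases with $r$ for small $r$, so the contribution of the second term of \eqref{eq:G} does not increase. The contribution of the first term strictly decreases, which is a contradiction. Thus the minimizer lies in $U$ at interior times, and it is a geodesic.

(2) A compact subarc lying in $U$ is a critical point of the convex action with fixed endpoints, so it minimizes. Since $d$ is continuous, the whole geodesic minimizes.

Let $e_1,e_2$ be $\gr$-orthonormal. The sectional curvature of $G$ on their span is
\[
W\sec_{\gr}(e_1,e_2)+\frac12\sum_{j=1}^2\Hess W(e_j,e_j)-\frac{\gr(\nabla W,\nabla W)+\dd W(e_1)^2+\dd W(e_2)^2}{4W}.
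\]
This is negative on $D\cap U$ if $D$ is small. So the $G$-norm of a Jacobi field $J=(J^r,J^x)$ is convex on the open parameter interval. Suppose that $J$ vanishes at an end $t=0$ lying on $\partial X$. Then $J^r=O(t)$, and linearizing $\dot x=r^2B^{-1}\xi$ gives $J^x=O(t^3)$. Also $r\ge\kappa t$ near that end. By \eqref{eq:G}, the $G$-norm of $J$ tends to $0$ there. Hence a Jacobi field that vanishes at both ends is zero.

(3) Let $x\ne y$. By (2), the map that sends an initial point and covector to the two endpoints of the solution on $[0,1]$ is a local diffeomorphism at the data of $[x,y]$. Here we use the chart extended to $r<0$. For nearby endpoints in $X$, the resulting solution has $r>0$ at interior times. Indeed, $r\ge0$ at its ends, and $r$ increases strictly as one moves away from an end that is close to a boundary end of $[x,y]$. So this solution is a geodesic, and it minimizes by (2). Therefore $d=\sqrt{2H}$ is smooth. The formula for its differential is the first variation formula on $U\times U$, extended by continuity.

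At the diagonal of $U$, the function $d^2$ is smooth. At the diagonal of $\partial X$, \eqref{eq:holder} shows that $d^4$ has zero differential. To prove that the differential is continuous there, we show that a unit speed geodesic of length $\ell<\rho$ in $D$ satisfies
\begin{equation}\label{eq:xi}
|\xi|\le C/\ell .
\end{equation}
Since $\dot\xi$ is bounded, we may assume that $\xi_0=|\xi(0)|$ is large and that $|\xi|$ is comparable to $\xi_0$ throughout. As $\partial_rA$ and $\partial_rB$ are $O(r)$,
\[
\frac{\dd}{\dd t}\Big(\frac{\dot r}A\Big)=\dot\eta=-rB^{ij}\xi_i\xi_j+O(r)\le-\kappa\,\xi_0^2\,r .
\]
Since $r>0$ on $]0,\ell[$, Sturm's comparison theorem gives $\ell\le C/\xi_0$. This proves \eqref{eq:xi}. The component $\eta$ is bounded, so the differential of $d^4$ is $O(d^2)$.
\end{proof}

\begin{remark}\label{rem:cusps}
Suppose that a trial path in $X$ locally minimizes the travel time between observers. By \eqref{eq:proj}, its horizontal curve has unit speed and locally minimizes length. By Proposition~\ref{prop:local}, the path is a brachistochrone. So Definition~\ref{def:brach} loses no local minimizers by excluding intermediate stops.
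\end{remark}

\section{The Finite Dimensional Reduction}\label{sec:finite}

We shall need targets that are not observers. In this section $p\in X$, the space $\Gamma$ is a line, a circle or a point, and $\gamma:\Gamma\to X\setminus\{p\}$ is a smooth map with image in $U$ or in $\partial X$. An observer is regarded as an injective map of this kind, with $\Gamma$ a circle if it is periodic. Homology has coefficients in a fixed field $\K$. Define
\[
\C=\C(\gamma)=\big\{(w,s)\in C^0([0,1],X)\times\Gamma:\ w(0)=p,\ w(1)=\gamma(s)\big\},
\]
with the uniform topology on the first factor. Put $\|w\|=(\int_0^1|\dot w|^4)^{1/4}$, and $\|w\|=+\infty$ if $w$ is not absolutely continuous. The exponent $4$ is chosen because $d^4$ is of class $C^1$. Consider the subspaces
\[
\Omega^c=\Omega^c(\gamma)=\{(w,s)\in\C:\|w\|<c\}\quad(c<+\infty),\qquad\Omega^{+\infty}=\C .
\]

A \emph{critical geodesic} is a pair $(w,s)\in\C$ in which $w$ is a geodesic whose final covector annihilates the tangent to $\gamma$ at $s$. Its length is $T=\|w\|$, and its \emph{critical groups} are
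\[
C_i(w,s)=H_i\big(\Omega^T\cup\{(w,s)\},\,\Omega^T\big).
\]
The critical geodesics are \emph{isolated below $c$} if, for every $a<c$, those of length at most $a$ form a discrete subset of $\C$. For $c=+\infty$ we simply say that they are \emph{isolated}.

If $\gamma$ is an observer, the critical geodesics are the horizontal ones. They correspond by \eqref{eq:hor} to the brachistochrones from $p$ to $\gamma$, and their length is the travel time. We use the same terms for brachistochrones, and write $C_i(\sigma)$.

The paths in $\Omega^c$ lie in the closed set $E_c=\{x\in X:d(p,x)+d(x,\gamma(\Gamma))\le c\}$. The \emph{escape time} is
\[
T_\infty=\sup\{c:E_c\text{ is compact}\}.
\]
Under (C) we have $T_\infty=+\infty$, by Proposition~\ref{prop:complete}.

Given $c<T_\infty$, choose $N\ge2$ with $cN^{-3/4}<\rho(E_c)$. For $(x_1,\dots,x_{N-1},s)\in X^{N-1}\times\Gamma$ put $x_0=p$, $x_N=\gamma(s)$, $d_j=d(x_{j-1},x_j)$, and
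\begin{equation}\label{eq:f}
f=N^3\sum_{j=1}^Nd_j^4,\qquad P^c=\{f<c^4\}.
\end{equation}
On $P^c$ we have $\sum d_j<c$ and $d_j<\rho(E_c)$. So the vertices lie in $E_c$, and $f$ is of class $C^1$ on the manifold with corners $P^c$. Traversing each $[x_{j-1},x_j]$ in time $1/N$ embeds $P^c$ in $\Omega^c$, with $\|w\|^4=f$. We call these paths \emph{polygons}.

\begin{lemma}\label{lem:retract}
For $c<T_\infty$ there is a strong deformation retraction of $\Omega^c$ onto $P^c$ that does not increase $\|w\|$. For every $c\le+\infty$ we have $H_*(\Omega^c)=\varinjlim_{a<c}H_*(\Omega^a)$.
\end{lemma}

\begin{proof}
At time $u\in[0,1]$, replace $w$ on each interval $[j/N,(j+u)/N]$ by the minimizer with the same ends. This is continuous by Proposition~\ref{prop:local}, it fixes polygons, and by H\"older's inequality it does not increase $\|w\|$.

A compact subset of $\C$ is equicontinuous, and its paths lie in a compact subset of $X$. So the same deformation applies to it for large $N$, and it preserves every $\Omega^a$. It ends in a compact set of polygons, on which $\|w\|$ is finite and continuous. Applying this to cycles and to bounding chains gives the second statement.
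\end{proof}

\begin{lemma}\label{lem:critical}
The critical points of $f$ in $P^c$ are the critical geodesics of length less than $c$. Their vertices $x_1,\dots,x_{N-1}$ lie in $U$, and $f$ is smooth near them. At every other point, $\dd f$ is negative on some vector of the inward tangent cone.
\end{lemma}

\begin{proof}
Let $\zeta_j^\pm$ be the normalized covectors of the $j$-th side, set equal to zero if $d_j=0$. Then
\[
\partial f/\partial x_j=4N^3\big(d_j^3\zeta_j^+-d_{j+1}^3\zeta_{j+1}^-\big),\qquad \partial f/\partial s=4N^3d_N^3\,\zeta_N^+(\dot\gamma).
\]
Suppose that $\dd f\ge0$ on the inward cone, and let $0<j<N$. If $x_j\in U$, then $\partial f/\partial x_j=0$, so $d_j=d_{j+1}$. If $x_j\in\partial X$, a nonconstant side arrives there with $\eta<0$ and leaves with $\eta>0$. Then $\partial f/\partial r_j<0$ unless $d_j=d_{j+1}=0$. In both cases $d_j=d_{j+1}$.

Since $p\ne\gamma(s)$, all the $d_j$ are positive. So the second case does not occur, $\zeta_j^+=\zeta_{j+1}^-$ for all $j$, and $\zeta_N^+(\dot\gamma)=0$. The polygon is therefore a critical geodesic. The converse and the smoothness follow from Proposition~\ref{prop:local}.
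\end{proof}

By Lemma~\ref{lem:retract}, the groups $C_i(w,s)$ are the usual critical groups of $f$. We say that a critical point of $f$ \emph{admits degree $i$} if its Hessian satisfies
\[
\text{index}\le i\le\text{index}+\text{nullity}.
\]
This condition passes to limits of Hessians. Let $M_i(c)$ be the sum of $\dim C_i(w,s)$ over the critical geodesics of length less than $c$.

\begin{proposition}\label{prop:proper}
Suppose that the map $\gamma:\Gamma\to X$ is proper, and let $c\le T_\infty$.
\begin{enumerate}
\item If the critical geodesics are isolated below $c$, there are $q_i\in\N\cup\{+\infty\}$, with $q_{-1}=0$, such that
\[
M_i(c)=\dim H_i(\Omega^c)+q_i+q_{i-1}\qquad(i\ge0).
\]
\item If moreover $M_{i-1}(c)=M_{i+1}(c)=0$, then $H_i(\Omega^a)\to H_i(\Omega^c)$ has rank $M_i(a)$ for every $a\le c$.
\item Let $c<T_\infty$, and let $P'$ be a union of components of $P^c$. If no critical point in $P'$ admits degree $i$, then $H_i(P')=0$.
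\end{enumerate}
\end{proposition}

\begin{proof}
The closed sublevels of $f$ below the escape time are compact, because $\gamma$ is proper. By Lemma~\ref{lem:critical} and a partition of unity, there is a smooth vector field that lies in the inward cone, decreases $f$ off the critical set, and is a negative gradient near that set. Its forward flow does not leave the sublevels. The usual deformation arguments use only this forward flow, so they apply to $f$ (see \cite[Chapter I]{Ch} or \cite[Chapter 8]{MW}).

In particular, let $a<b<T_\infty$ be noncritical lengths with at most one critical length between them, attained by finitely many geodesics. Then $H_*(\Omega^b,\Omega^a)$ is the direct sum of the critical groups of these geodesics, which are finite dimensional.

(1) Choose noncritical lengths $c_0<c_1<\cdots$ tending to $c$, with $\Omega^{c_0}=\emptyset$ and at most one critical length between consecutive terms. Consider the maps $H_i(\Omega^{c_{j-1}})\to H_i(\Omega^{c_j})$. Let $n_i$ be the sum of the dimensions of their cokernels, and $q_i$ that of their kernels. The exact sequences of the pairs give $M_i(c)=n_i+q_{i-1}$.

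It remains to see that $n_i=\dim H_i(\Omega^c)+q_i$. At each finite stage, the dimension of $H_i(\Omega^{c_j})$ is the difference of the partial sums for $n_i$ and $q_i$. So if $q_i=+\infty$, both sides are infinite. If $q_i<+\infty$, the maps are eventually injective, and the identity follows from Lemma~\ref{lem:retract}.

(2) By (1), $H_{i-1}(\Omega^a)=0$ for all $a\le c$. The exact sequences then show that, for noncritical $a<b<c$, the map $H_i(\Omega^a)\to H_i(\Omega^b)$ is injective, with cokernel of dimension $M_i(b)-M_i(a)$. Now pass to direct limits.

(3) Let $a<c$ be noncritical. A $C^2$-small perturbation near the critical set makes $f$ a Morse function on $P'\cap P^a$, without changing this set. By compactness, a small enough perturbation has no critical point of index $i$. Hence $H_i(P'\cap P^a)=0$. By Sard's theorem we can let $a\to c$.
\end{proof}

\section{The Index Theorem with Endpoints at Rest}\label{sec:index}

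Let $\gamma$ be an observer in $X$, let $\sigma$ be a brachistochrone from $p$ to $\gamma$, and let $w:[0,T]\to X$ be its horizontal geodesic. The covectors $\zeta$ over $\gamma$ with $\zeta(Y)=0$ and $H=\frac12$ form an immersed submanifold $\Sigma$ of $T^*X$. A \emph{$\gamma$-Jacobi field} is a Jacobi field along $w$ whose linearized solution is tangent to $\Sigma$ at time $T$.

\begin{definition}
For $0\le t<T$, let $n(t)$ be the dimension of the space of $\gamma$-Jacobi fields that vanish at $t$. The \emph{geometric index} and the \emph{nullity} of $\sigma$ are
\[
\mu(\sigma)=\sum_{0<t<T}n(t),\qquad\nu(\sigma)=n(0).
\]
We call $\sigma$ \emph{nondegenerate} if $\nu(\sigma)=0$.
\end{definition}

For endpoints in $U$, the number $n(t)$ is the multiplicity of $w(t)$ as a focal point of $\gamma$. By \cite[Theorem 7.12]{GPT}, nondegeneracy and the index of a nondegenerate brachistochrone then have the same meaning as in that paper.

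\begin{theorem}\label{thm:index}
At the polygon corresponding to $\sigma$, the Hessian of $f$ has index $\mu(\sigma)$ and nullity $\nu(\sigma)$.
\end{theorem}

\begin{proof}
We follow Morse's argument, as in \cite[\S15]{Mi} and \cite{PT}. Proposition~\ref{prop:local} allows it to run up to $\partial X$.

For $0\le\tau<T$, take a fine subdivision $\tau=t_0<\dots<t_N=T$ with $N\ge2$. For $0<j<N$, choose a small hypersurface $S_j\subset U$ that meets $w$ orthogonally at $w(t_j)$. Let $I_\tau$ be the Hessian at $w$ of the length $\ell=\sum d_j$ on $S_1\times\dots\times S_{N-1}\times\Gamma$, with $x_0=w(\tau)$. Let $i(\tau)$ be its index.

For $\tau=0$ and the uniform subdivision, with the vertices now free, we have
\[
\Hess f=4T^3\Hess\ell+12NT^2\sum_j(\dd d_j)^2 .
\]
Sliding the vertices along $w$ keeps $\ell$ critical, so the sliding directions lie in the kernel of $\Hess\ell$. The last sum is positive definite on these directions. Each $\dd d_j$ vanishes on the directions tangent to the $S_j$ and to $\Gamma$. Hence $\Hess f$ and $I_0$ have the same index and nullity.

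\emph{The kernel.} A tangent vector to $\prod S_j\times\Gamma$ leaves each $d_j$ stationary. So it determines a continuous broken Jacobi field that vanishes at $\tau$ and satisfies the linearization of $H=\frac12$ on each side. The jump of its linearized covector at $t_j$ therefore annihilates $\dot w(t_j)$. The vector lies in $\ker I_\tau$ exactly when each jump also annihilates $TS_j$, and the linearization of $\zeta_N^+(Y)$ vanishes. This means that the field is an unbroken $\gamma$-Jacobi field.

Conversely, for a $\gamma$-Jacobi field $J$, the quantity $\zeta(J)$ is constant, because its derivative is the linearization of $H$. It vanishes at $T$, so $J(t_j)$ is tangent to $S_j$. Thus $\dim\ker I_\tau=n(\tau)$.

\emph{The subdivision.} Insert a new vertex $x$ in the $j$-th side. On the new hypersurface, the function $d(x_{j-1},x)+d(x,x_j)$ has minimum value $d_j$. The minimum is nondegenerate, since a null vector would give a Jacobi field vanishing at both ends of the side. So the insertion adds a positive definite summand to $I_\tau$, and $i(\tau)$ does not depend on the subdivision.

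\emph{The jumps.} Let $\tau'<\tau$, and use $\tau$ as a subdivision point of $[\tau',T]$. Then $I_\tau$ is the restriction of $I_{\tau'}$ to the vectors that vanish at the vertices up to $\tau$. This subspace meets $\ker I_{\tau'}$ trivially, because a Jacobi field vanishing at both ends of a side is zero. A subspace on which a quadratic form is nonpositive, and which meets its kernel trivially, has dimension at most the index. Hence
\[
i(\tau')\ge i(\tau)+n(\tau)\qquad(\tau'<\tau).
\]
With the other subdivision points fixed, $I_\tau$ is continuous in $\tau$. This includes $\tau=0$, by Proposition~\ref{prop:local}(3). So for all $\tau'$ near $\tau$,
\[
i(\tau)\le i(\tau')\le i(\tau)+n(\tau).
\]
It follows that $i$ is nonincreasing and right continuous, and that it drops by exactly $n(\tau)$ at each $\tau>0$.

\emph{The final value.} Near $w(T)$, take the local space of orbits of $Y$ in a flow box. Both $\gr$ and $W$ descend to it. The projection does not increase lengths, and it sends $w$ to a unit speed geodesic. For $\tau$ near $T$, the projection of $w|_{[\tau,T]}$ minimizes, by Proposition~\ref{prop:local} applied to the quotient. Hence $\ell\ge T-\tau$ near $w$, and $i(\tau)=0$. Adding up the jumps gives $i(0)=\mu(\sigma)$.
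\end{proof}

\section{The Global Morse Relations}\label{sec:global}

In this section $k>0$ is arbitrary, $p$ is any point of $X$, and $\gamma$ is any observer in $X$ that does not pass through $p$. The letter $Q$ denotes a formal power series with coefficients in $\N\cup\{+\infty\}$.

\begin{theorem}\label{thm:main}
Assume {\rm(C)}. If the brachistochrones from $p$ to $\gamma$ are isolated, then for every field $\K$ there is $Q$ such that
\begin{equation}\label{eq:main}
\sum_\sigma\sum_{i\ge0}\dim C_i(\sigma)\,\lambda^i=\sum_{i\ge0}\dim H_i(\C;\K)\,\lambda^i+(1+\lambda)\,Q(\lambda).
\end{equation}
If they are all nondegenerate, then they are isolated, and the left hand side equals $\sum_\sigma\lambda^{\mu(\sigma)}$.
\end{theorem}

\begin{theorem}\label{thm:exist}
Assume {\rm(C)}. If a path component $\C'$ of $\C$ has $H_i(\C';\K)\ne0$, then it contains the horizontal curve of a brachistochrone $\sigma$ with $\mu(\sigma)\le i\le\mu(\sigma)+\nu(\sigma)$.
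\end{theorem}

We call the observer \emph{closed} if $\gamma:\Gamma\to X$ is proper. The construction \eqref{eq:closing} below shows that all observers are closed when $\M$ has no closed timelike curves.

\begin{theorem}\label{thm:incomplete}
Let $\gamma$ be closed and $c\le T_\infty$; condition {\rm(C)} is not assumed. If the brachistochrones are isolated below $c$, then \eqref{eq:main} holds with $\Omega^c$ in place of $\C$ and with the sum restricted to travel times less than $c$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem 8.1]{GPT}. Condition (C) follows from Proposition~\ref{prop:complete}, and the inclusion $U\subset X$ is a homotopy equivalence. Also, forgetting $s$ does not change the singular homology of $\C$. Indeed, an observer meets a flow box in countably many flow segments, so every continuous map of a simplex into $\gamma(\Gamma)$ lifts continuously to $\Gamma$.
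\end{remark}

\begin{corollary}\label{cor:mult}
Assume {\rm(C)}, and let $p$ and $\gamma$ lie in the same component $X_0$ of $X$. Then they are joined by a brachistochrone. Suppose also that $\gamma$ is not periodic. If $X_0$ is not contractible, they are joined by infinitely many. If $X_0$ is contractible and the brachistochrones are nondegenerate, their number is odd or infinite.
\end{corollary}

\begin{proof}
Existence is the case $i=0$ of Theorem~\ref{thm:exist}. For $\Gamma=\R$, the space $\C$ has the homotopy type of the based loop space of $X_0$. The last statement follows by setting $\lambda=1$ in \eqref{eq:main}.

Let $X_0$ be noncontractible. If $\pi_1(X_0)$ is infinite, then $\C$ has infinitely many components, and each contains a brachistochrone. Otherwise the universal cover is not contractible, since a nontrivial finite group cannot act freely on a contractible manifold. So the cover has nonzero reduced homology over some field. By a theorem of Serre \cite[Chapter IV]{Se}, the loop space of such a simply connected manifold has nonzero homology in infinitely many degrees. In Theorem~\ref{thm:exist}, each brachistochrone accounts for only finitely many degrees.
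\end{proof}

To prove the theorems for non-closed observers we need two lemmas. The first adapts Weil's classical argument on one-parameter subgroups of locally compact groups.

\begin{lemma}\label{lem:rec}
If $\gamma$ is not closed, there are $s_n\to+\infty$ such that $\gamma(\cdot+s_n)\to\gamma$ in $C^\infty$ on compact intervals. If closed balls of $X$ are compact, then $\gamma(\R)$ is relatively compact in $X$.
\end{lemma}

\begin{proof}
There are $a_n$ with $|a_n|\to\infty$ such that $\gamma(a_n)$ converges in $X$. Put $q=\gamma(0)$. Since $d(\gamma(|a_n-a_l|),q)=d(\gamma(a_n),\gamma(a_l))$, there are $s_n\to+\infty$ with $\gamma(s_n)\to q$. Smooth dependence of the flow gives the first statement.

Let $O=\{d(q,\cdot)<1\}$, and let $F$ be the closure of $\gamma(\R)\cap O$, which is compact. Given $x\in F$, choose $s$ with $d(x,\gamma(s))<\frac12$. Then $\psi_{s_n-s}(x)\in O$ for large $n$. By compactness there is $t_0$ such that every point of $F$ is carried into $O$ at some time in $[1,t_0]$. So the forward orbit of $q$ lies in the compact set $\bigcup_{0\le t\le t_0}\psi_t(F)$. By the first statement, so does the whole orbit.
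\end{proof}

We now close up such an observer. Let $I=[a,b]\subset\,]-\infty,0[$ be so short that $\gamma(I)$ lies in a convex chart of $U$, or of $\partial X$ if $\gamma$ lies there. Take a smooth $\chi:I\to[0,1]$ equal to $0$ near $a$ and to $1$ near $b$. For large $n$ set
\begin{equation}\label{eq:closing}
\gamma_n(s)=\begin{cases}(1-\chi(s))\,\gamma(s+s_n)+\chi(s)\,\gamma(s),& s\in I,\\ \gamma(s),& b\le s\le a+s_n.\end{cases}
\end{equation}
This defines a smooth loop on $\R/s_n\mathbb Z$, and $\gamma_n\to\gamma$ in $C^\infty(I)$. For large $n$ the loop is timelike, avoids $p$, and passes through $q=\gamma(0)$.

These loops become arbitrarily long. The next lemma controls their path spaces regardless of their length. Its use of a fixed finite graph is in the spirit of \cite{Gr}.

\begin{lemma}\label{lem:uniform}
Suppose that $X$ is simply connected and that its closed balls are compact. Let $K\subset X$ be compact, and consider loops $\gamma^*:S^1\to K\setminus\{p\}$ through a fixed point $q$.
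\begin{enumerate}
\item The inclusion $\C(q)\to\C(\gamma^*)$ is injective in homology.
\item For every finite $c$ there are finite numbers $c'>c$ and $R$, independent of $\gamma^*$, such that $H_*(\Omega^c(\gamma^*))\to H_*(\Omega^{c'}(\gamma^*))$ has rank at most $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct paths $\alpha_\theta$ from $\gamma^*(\theta)$ to $q$, continuous in $\theta\in S^1$, whose speed has a bound independent of $\gamma^*$. Take a finite $\varepsilon$-net in $K$, with $5\varepsilon<\rho(K)$, and join the pairs at distance less than $3\varepsilon$ by minimizers. This gives a map of a finite graph into $X$. The map is null-homotopic, so the points of the graph are joined to $q$ by a continuous family of paths. Replacing this compact family by polygons makes its speed bounded.

Divide $S^1$ into arcs whose images have diameter less than $\varepsilon$, and choose a nearest net point at each division point. This gives a loop in the graph that stays within $5\varepsilon$ of $\gamma^*$. Let $\alpha_\theta$ be the minimizer from $\gamma^*(\theta)$ to the corresponding point of that loop, followed by the chosen path to $q$.

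Using concatenation at time $\frac12$, define
\[
F(w,\theta)=(w*\alpha_\theta,\theta)\in\C(q)\times S^1,\qquad F'(v,\theta)=(v*\alpha_\theta^{-1},\theta)\in\C(\gamma^*).
\]
On $\C(q)$, the first component of $F$ is concatenation with a fixed loop, which is a homotopy equivalence. This proves (1).

There are $c_1$ and $c'>c$, independent of $\gamma^*$, with three properties: $F$ maps $\Omega^c(\gamma^*)$ into $\Omega^{c_1}(q)\times S^1$; $F'$ maps $\Omega^{c_1+1}(q)\times S^1$ into $\Omega^{c'}(\gamma^*)$; and $F'F$ is homotopic to the inclusion within $\Omega^{c'}(\gamma^*)$. The homotopy retracts $\alpha_\theta*\alpha_\theta^{-1}$ and reparameterizes, which changes speeds by a bounded factor.

So the map in (2) factors through
\[
H_*(\Omega^{c_1}(q)\times S^1)\longrightarrow H_*(\Omega^{c_1+1}(q)\times S^1).
\]
This map does not depend on $\gamma^*$. It has finite rank by Lemma~\ref{lem:retract}, since $P^{c_1}$ is relatively compact in the manifold with corners $P^{c_1+1}$.
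\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:exist} and \ref{thm:incomplete}]
By Theorem~\ref{thm:index} and the Morse lemma, a nondegenerate brachistochrone is an isolated critical point of $f$. Its critical groups are $\K$ in degree $\mu(\sigma)$ and zero otherwise. This gives the last sentence of Theorem~\ref{thm:main}. For closed $\gamma$, the three theorems follow from Proposition~\ref{prop:proper}, Lemma~\ref{lem:retract} and Theorem~\ref{thm:index}.

Now assume (C), and let $\gamma$ be non-closed, so that $\Gamma=\R$. We may assume that $\C\ne\emptyset$. Pass to the universal cover of the component of $X$ containing $p$, and fix a lift of $p$. The data $\gr$, $W$ and $Y$ lift. The cover is a complete locally compact length space, so its closed balls are compact, and all the preceding arguments apply to it.

The space $\C$ is the disjoint union of the path spaces of the lifts of $\gamma$, and these are its path components. Relations of the form \eqref{eq:main} can be added, and closed lifts have already been treated. So we may assume that $X$ is simply connected and that $\gamma$ is not closed.

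The inclusion $\C(q)\to\C(\gamma)$ is a homotopy equivalence, and each homology class of $\C(q)$ comes from some $\Omega^c(q)$ with $c$ finite. By Lemma~\ref{lem:uniform}(1), we obtain the following criterion:
\begin{equation}\label{eq:crit}
\text{$H_i(\C)=0$ if, for every finite $c$, some loop \eqref{eq:closing} has $H_i(\Omega^c(\gamma_n))=0$.}
\end{equation}

Given $c$, choose $N$ using the closed ball of radius $c+1$ about $p$. Then the same $N$ serves for $\gamma$ and for all $\gamma_n$ up to level $c+1$. Call the corresponding functions $f$ and $f_n$. They agree for $b<s<a+s_n$. For $s\in I$, $f_n\to f$ in $C^1$ on compact sets, and in $C^2$ near the critical points of $f$. The polygons with $s\in I$ and $f_n\le c^4$ lie in a fixed compact set. Hence:
\begin{enumerate}
\item[($*$)] any sequence of critical points of the $f_n$, with $n\to\infty$, with $s\in I$ and with length at most $c$, has a subsequence that converges to a critical point of $f$ with $s\in I$ and length at most $c$; the Hessians converge as well.
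\end{enumerate}

\emph{Theorem \ref{thm:exist}.} Suppose that no brachistochrone satisfies $\mu\le i\le\mu+\nu$. By Theorem~\ref{thm:index} and ($*$), for large $n$ no critical point of $f_n$ of length at most $c$ admits degree $i$. Proposition~\ref{prop:proper}(3) and \eqref{eq:crit} give $H_i(\C)=0$, as required.

\emph{Theorem \ref{thm:main}.} Let $M_i$ be the coefficient of $\lambda^i$ on the left of \eqref{eq:main}. Given $c$, only finitely many critical points of $f$ have length at most $c$ and $s\in[-2,-1]$. Choose $I\subset[-2,-1]$ disjoint from their values of $s$. By ($*$), we have for large $n$:
\begin{enumerate}
\item[($**$)] the critical geodesics of $\gamma_n$ of length at most $c$ are exactly those of $\gamma$ with length at most $c$ and $b<s<a+s_n$; they have the same critical groups.
\end{enumerate}
We prove three claims.

\emph{Step 1. If $M_i>0$, then infinitely many critical geodesics of bounded length, with $s\to+\infty$, have $C_i\ne0$. In particular $M_i=+\infty$.}

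We use the stability of critical groups. Let $z$ be an isolated critical point of a smooth function on a finite dimensional manifold, with $C_i\ne0$, and fix a neighborhood of $z$. Then every sufficiently $C^1$-close smooth function with isolated critical points has a critical point in that neighborhood with $C_i\ne0$. This follows from the invariance of the homology of a Gromoll--Meyer pair and from the Morse inequalities for the pair \cite[Chapter I, \S5]{Ch}.

Take a critical point $z$ of $f$ with $C_i\ne0$. By Lemma~\ref{lem:rec}, the translates $f(x_1,\dots,x_{N-1},s+s_n)$ converge smoothly to $f$ near $z$. Their critical points are isolated, being translates of those of $f$. The claim follows.

\emph{Step 2. If $M_i=0$, then $H_i(\C)=0$.}

By ($**$) and Proposition~\ref{prop:proper}(1), $H_i(\Omega^c(\gamma_n))=0$ for large $n$. Apply \eqref{eq:crit}.

\emph{Step 3. If $M_i>0$, then $M_{i-1}>0$ or $M_{i+1}>0$.}

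Suppose not. By Step 1 there is $c$ such that infinitely many critical geodesics with $C_i\ne0$ have length less than $c$ and $s>0$. By Lemma~\ref{lem:rec}, the closure of $\gamma(\R)$ has a compact neighborhood $K$. Take $c'$ and $R$ from Lemma~\ref{lem:uniform}(2), and then choose $I$ so that ($**$) holds at level $c'$.

For large $n$, the loop $\gamma_n$ lies in $K$ and retains more than $R$ of these critical geodesics. Below $c'$, it has no nonzero critical groups in degrees $i\pm1$. By Proposition~\ref{prop:proper}(2), the map $H_i(\Omega^c(\gamma_n))\to H_i(\Omega^{c'}(\gamma_n))$ has rank greater than $R$. This is a contradiction.

To finish, put $q_i=\min(M_i,M_{i+1})$, with $M_{-1}=0$. If $M_i=0$, then $\dim H_i(\C)+q_i+q_{i-1}=0$ by Step 2. If $M_i>0$, then both $M_i$ and $q_i+q_{i-1}$ are infinite, by Steps 1 and 3. Thus \eqref{eq:main} holds with $Q=\sum q_i\lambda^i$.
\end{proof}

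\appendix

\section{Examples and the Role of the Assumptions}

Let $(S,g_0)$ be a Riemannian manifold and let $W>-1$ be a smooth function on it. Consider the static spacetime
\begin{equation}\label{eq:static}
\M=\R\times S,\qquad g=-\frac{k^2}{1+W}\,\dd t^2+g_0,\qquad Y=\partial_t .
\end{equation}
Here $k^2/\beta-1$ is the given function $W$, and the brachistochrones project to the geodesics of $g_0/W$. Taking $W=2(E-\Phi)$, on the set where this exceeds $-1$, shows that our results include the Newtonian problem.

\begin{example}[Bernoulli's problem]
Let $S=\{y>-1\}$ in the Euclidean plane, with $y$ measuring depth, and let $W=y$. Release from rest means that $p\in\partial X$, so (b) fails. Since $\beta\to0$ as $y\to+\infty$, (e) fails too. Along a trial path $|\dot y|\le\sqrt y$, so $y$ is bounded on bounded intervals. The Euclidean speed and $\dot t=k/\beta$ are then bounded as well. Hence (C) holds.
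\end{example}

\begin{example}[Failure without (C)]\label{ex:fail}
In \eqref{eq:static} take $S=\R^3\setminus\{0\}$, $W=1+|x|^{-2}$ and $g_0=W|\dd x|^2$. Then $U=\M$, the metric $\gr$ is complete, and brachistochrones project to straight segments. Let $p$ and $\gamma$ lie over opposite unit vectors. No brachistochrone joins them, although $H_0(\C)\ne0$. So the Morse relations fail, while all of (a)--(f) except (e) hold.

Here $E_c$ is empty for $c<2$. For $c>2$ it is noncompact, and $\Omega^c\ne\emptyset$. Thus $T_\infty=2$, and the conclusion of Theorem~\ref{thm:incomplete} fails for every $c>T_\infty$.
\end{example}

\begin{example}[A critical energy]
Take Euclidean $S=\R^3$ and $W=\frac12\tanh(x_1^2-x_2^2-x_3^2)$. Condition (C) holds. The set $\overline U$ lies over a solid double cone and is contractible. By Lemma~\ref{lem:basic}, no trial path goes from one half of $U$ to the other. So in Theorem~\ref{thm:main} the paths must be taken in $X$, and not in $\overline U$.
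\end{example}

\begin{example}[A non-closed observer]\label{ex:rec}
Let $\M=S^3\times\R$ with its product metric $g_0$, where $S^3\subset\mathbb C^2$ is the unit sphere. Put
\[
Y=(iz_1,i\sqrt2\,z_2),\qquad g=g_0-2\,g_0(Y,\cdot)^2/g_0(Y,Y),\qquad k>\sqrt2 .
\]
Then $\gr=g_0$, $1\le\beta\le2$ and $U=\M$. An observer with $z_1z_2\ne0$ has no self-intersections and is dense in a torus. Assumptions (a)--(e) hold, and (f) holds for almost every $p$, by Sard's theorem for the normal exponential map of $\gamma$. For such $p$, Corollary~\ref{cor:mult} and Step 1 give infinitely many nondegenerate critical geodesics of bounded length, with $s\to+\infty$. So the Palais--Smale condition fails, and the Morse relations nevertheless hold.
\end{example}

\begin{thebibliography}{99}

\bibitem{ABS} A.~Agrachev, U.~Boscain, M.~Sigalotti, \emph{A Gauss--Bonnet-like formula on two-dimensional almost-Riemannian manifolds}, arXiv:math/0609566.

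\bibitem{BT} S.~Borza, K.~Tashiro, \emph{Curvature-dimension condition of sub-Riemannian $\alpha$-Grushin half-spaces}, arXiv:2409.11177.

\bibitem{BBI} D.~Burago, Yu.~Burago, S.~Ivanov, \emph{A Course in Metric Geometry}, American Mathematical Society, 2001.

\bibitem{Ch} K.-C.~Chang, \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, 1993.

\bibitem{Co} R.~Coleman, \emph{A detailed analysis of the brachistochrone problem}, arXiv:1001.2181.

\bibitem{Gh} M.~G.~Ghimenti, \emph{Geodesics in conical manifolds}, arXiv:1012.5518.

\bibitem{GG} R.~Giamb\`o, F.~Giannoni, \emph{The brachistochrone problem with frictional forces}, ESAIM Control Optim. Calc. Var. \textbf{5} (2000), 187--206.

\bibitem{GGP} R.~Giamb\`o, F.~Giannoni, P.~Piccione, \emph{Morse theory for geodesics in singular conformal metrics}, arXiv:1406.0644.

\bibitem{GP1} F.~Giannoni, P.~Piccione, \emph{An existence theory for relativistic brachistochrones in stationary space-times}, J. Math. Phys. \textbf{39} (1998), 6137--6152.

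\bibitem{GP2} F.~Giannoni, P.~Piccione, \emph{The arrival time brachistochrones in general relativity}, J. Geom. Anal. \textbf{12} (2002), 375--423.

\bibitem{GPT} F.~Giannoni, P.~Piccione, D.~V.~Tausk, \emph{Morse theory for the travel time brachistochrones in stationary spacetimes}, arXiv:math-ph/9905007.

\bibitem{GPV} F.~Giannoni, P.~Piccione, J.~A.~Verderesi, \emph{An approach to the relativistic brachistochrone problem by sub-Riemannian geometry}, J. Math. Phys. \textbf{38} (1997), 6367--6381.

\bibitem{Gr} M.~Gromov, \emph{Homotopical effects of dilatation}, J. Differential Geom. \textbf{13} (1978), 303--310.

\bibitem{MW} J.~Mawhin, M.~Willem, \emph{Critical Point Theory and Hamiltonian Systems}, Springer, 1989.

\bibitem{Mi} J.~Milnor, \emph{Morse Theory}, Princeton University Press, 1963.

\bibitem{Pe} V.~Perlick, \emph{The brachistochrone problem in a stationary space-time}, J. Math. Phys. \textbf{32} (1991), 3148--3157.

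\bibitem{PT} P.~Piccione, D.~V.~Tausk, \emph{A note on the Morse index theorem for geodesics between submanifolds in semi-Riemannian geometry}, arXiv:math/9905136.

\bibitem{Se} J.-P.~Serre, \emph{Homologie singuli\`ere des espaces fibr\'es}, Ann. of Math. \textbf{54} (1951), 425--505.

\end{thebibliography}

\end{document}
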